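\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Satellite fully positive braid links]{A short proof of the characterization of satellite fully positive braid links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito characterized the satellites that are closures of positive braids containing a full twist. We reprove his theorem by two short arguments. The first shows that a companion torus has too few saddles to follow a full twist, so it misses the braid axis. The second finds the companion and the patterns by deleting strands from powers of the braid. When a non-trivial pattern is placed on an unknotted component of the companion, the original statement needs a correction. We give a $3$-braid counterexample, and the exact characterization in that case as well.
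\end{abstract}

\maketitle

\section{Introduction}

Let $B_n^{+}$ be the submonoid of the braid group $B_n$ generated by $\sigma_1,\ldots,\sigma_{n-1}$, and let $\Delta^2=\Delta_n^2$ be the full twist. We call a closed braid \emph{$k$-positive} if it is the closure of $\Delta^{2k}\alpha$ for some $\alpha\in B_n^{+}$, that is, of a positive braid containing at least $k$ full twists. \emph{Positive} means $0$-positive.

\begin{definition}[\cite{It2}]
A \emph{fully positive braid link} is a link isotopic to a $1$-positive closed braid.
\end{definition}

Lorenz links are examples \cite{BW}. Ito \cite{It2} asked when a satellite belongs to this class, and answered in terms of the number
\[ k(K)=2g(K)+2b(K)-1, \]
where $g(K)$ is the genus and $b(K)$ the braid index of a knot $K$. The purpose of this paper is to give a short proof of his theorem. The terminology of satellites is recalled in Section \ref{sec:tubes}.

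\begin{theorem}[Ito's characterization]
\label{thm:main}
Let $L=C_P$ be a satellite, where $C=C_1\cup\cdots\cup C_m$ and $P=(P_1,\ldots,P_m)$. Suppose that no non-trivial pattern $P_i$ is placed on an unknotted component $C_i$. Then the following are equivalent.
\begin{itemize}
\item[(a)] $L$ is a fully positive braid link.
\item[(b)] $C$ is a fully positive braid link, and each $P_i$ is a $k(C_i)$-positive closed braid.
\end{itemize}
\end{theorem}

The supposition is automatic when $m=1$, in particular when $L$ is a knot. It does not appear in \cite{It2}, but without it the implication (a) $\Rightarrow$ (b) is false.

\begin{example}
\label{ex:counter}
The torus link $T(2,4)$ consists of the closed $2$-braid $\sigma_1$ and its axis $u$. Let $L$ be obtained by replacing $u$ with the closed $2$-braid $\sigma_1^2$ in $N(u)$. Doubling one strand of $\sigma_1^4$ shows that $L$ is the closure of the $3$-braid
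\[ \sigma_1^2(\sigma_2\sigma_1^2\sigma_2)^2=\Delta^2\,\sigma_2\sigma_1^2\sigma_2, \]
so (a) holds. The torus $\partial N(u)$ is essential, since each of its sides is a solid torus containing a closed $2$-braid. Let $C_1$ be the core of $S^3\setminus \Int N(u)$, and let $C_2,C_3$ be the components of $L$ in $N(u)$. Then $L=C_P$, where $C=T(3,3)$, the pattern $P_1$ is the closure of $\sigma_1$, and $P_2,P_3$ are trivial. Since $k(C_1)=1$ and $\sigma_1$ contains no full twist, (b) fails.
\end{example}

The cause is that the braid axis may lie inside a companion solid torus. This phenomenon was found by de Paiva, Liu and Piccione \cite{dPLP}, who showed that the companion need not inherit a second full twist. The example shows that it affects the patterns already for one full twist. The next theorem, which has no extra hypothesis, says that nothing else goes wrong. We write $L_j=L\cap N(C_j)$, and $\mu_j$ for a meridian of $N(C_j)$, oriented to have linking number $1$ with $C_j$.

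\begin{theorem}[Characterization for all satellites]
\label{thm:general}
For an arbitrary satellite $L=C_P$, condition {\rm (a)} holds if and only if {\rm (b)} or the following condition holds.
\begin{itemize}
\item[(c)] There is a non-trivial pattern $P_j$ on an unknotted component $C_j$ such that $C\setminus C_j$ is a $1$-positive closed braid with axis $C_j$, each $P_i$ with $i\neq j$ is a $k(C_i)$-positive closed braid, and $L_j\cup\mu_j$ is a fully positive braid link.
\end{itemize}
\end{theorem}

Even in case (c), the companion is a fully positive braid link and all the patterns are braided. Only the positivity requirement on the single pattern $P_j$ can fail (Corollary \ref{cor:survive}).

Ito's proof has two halves. To move the companion tori off the axis, it quotes a theorem from braid and open book foliation theory \cite{It1,IK} that applies when the fractional Dehn twist coefficient exceeds $1$, and it treats the coefficient $1$ separately by the JSJ decomposition. To obtain positivity, it uses super summit sets \cite{EM}, the behavior of round curves under cycling and decycling \cite{BNG}, and regular forms of reducible braids \cite{GW}. The later paper \cite{dPLP} takes the first half from \cite{It2}. We keep the division into two halves, but use none of these results.

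In Section \ref{sec:tubes} we remove the full twist and prove (b) $\Rightarrow$ (a).

In Section \ref{sec:positivity} we show that the patterns, and a power of the companion, are obtained from powers of the braid by deleting strands. Describing the pieces of a reducible braid as subbraids is an idea of Gonz\'alez-Meneses \cite{GM}. To pass from a power of the companion to the companion itself we need a result of Lee \cite{Le}. We prove it in three lines by adapting the lattice argument that shows braid groups to be torsion free \cite{De}.

In Section \ref{sec:axis} we move the tori off the axis. If they meet it in $v>0$ points, they cut the pages in a system of arcs that changes at most $v$ times, while a full twist requires more than $v$ changes. The study of a surface through its intersections with the pages is due to Bennequin and Birman--Menasco \cite{Be,BM}, and its relation to boundary twisting is the theme of \cite{It1,IK}. Saddles are counted against the Euler characteristic as in \cite{BS,Sta}, and twisting is measured by Thurston's order \cite{SW}. The simplification comes from following the ends of all the arcs at once (Lemma \ref{lem:steps}). This needs no tiling of the torus and no removal of local extrema, and it leaves no borderline case.

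Section \ref{sec:unknotted} deduces Theorem \ref{thm:general} from the same results.

\section{Satellites and tubes}
\label{sec:tubes}

\subsection{Satellite links}

We follow the terminology of \cite{It2}. A \emph{pattern} is an oriented link in $S^1\times D^2$ that lies in no ball. It is \emph{trivial} if it is isotopic to the core, and \emph{braided} if it is a closed braid. The link $C_P$ is formed by placing $P_i$ in a tubular neighborhood $N(C_i)$, using the zero framing. It is a \emph{satellite} if some $P_i$ is non-trivial and the \emph{companion torus} $\partial N(C_i)$ is essential in the complement of $C_P$ for every such $i$.

Reversing $C_i$ while turning $P_i$ over does not change $C_P$, so we orient $C_i$ so that $P_i$ has non-negative winding number. A trivial pattern is then the closed $1$-braid, which is $k$-positive for every $k$.

\subsection{Tubes and interior braids}

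Let $A$ be the braid axis and let $W=(\R/\Z)\times D$ be its exterior with the standard product structure, where $D\subset\C$ is a disk centered at $0$. The disks $\{t\}\times D$ are the \emph{pages}. We consider closed braids up to isotopy through closed braids, so they correspond to conjugacy classes. We use three standard facts.
\begin{itemize}
\item[(F1)] Deleting components from a $k$-positive closed braid leaves a $k$-positive closed braid. This is visible in a diagram.
\item[(F2)] A $1$-positive closed $n$-braid has braid index $n$ \cite{FW}.
\item[(F3)] If a knot $K$ is the closure of a positive $n$-braid with $w$ crossings, then $2g(K)-1=w-n$ \cite{St}.
\end{itemize}

A \emph{tube} is a solid torus $N\subset \Int W$ whose boundary is transverse to the pages and which meets each page in meridian disks. After a page-preserving isotopy, $N$ is a thin round neighborhood of a closed braid, its \emph{core}. Pushing the core in a constant direction of $D$ defines the \emph{blackboard framing}. It differs from the zero framing by the exponent sum $w$ of the core.

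Read in the blackboard framing, a closed braid lying in $N$ gives a closed braid in $S^1\times D^2$, which we call the \emph{interior braid}. Read in the zero framing it gives the pattern, so
\begin{equation}
\label{eq:framing}
\text{pattern}=\Delta^{2w}\cdot(\text{interior braid}).
\end{equation}
We say that a closed braid $L$ is \emph{carried} by disjoint tubes $N_1,\ldots,N_m$ if it lies in their interiors and meets each of them. We then write $C=C_1\cup\cdots\cup C_m$ for the closed braid formed by the cores, and $P_i$ for the patterns.

The map $(t,z)\mapsto(t,e^{-2\pi\sqrt{-1}\,t}z)$ sends tubes to tubes and multiplies each closed braid by $\Delta^{-2}$. Denote the images of $L$ and $C$ by $L^-$ and $C^-$. Thus $L$ is $1$-positive exactly when $L^-$ is positive.

\begin{lemma}
\label{lem:untwist}
For a closed braid $L$ carried by tubes, the following are equivalent.
\begin{itemize}
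\item[(i)] $C$ is $1$-positive and each $P_i$ is $k(C_i)$-positive.
\item[(ii)] $C^-$ and all the interior braids of $L^-$ are positive.
\end{itemize}
\end{lemma}
\begin{proof}
Under either condition $C$ is $1$-positive. Let $C_i$ have $b_i$ strands and exponent sum $w_i$. By (F1)--(F3), $b_i=b(C_i)$ and $w_i=2g(C_i)+b_i-1$, so $w_i+b_i=k(C_i)$. The map above turns the blackboard framing of $C_i$ backward once on each of its $b_i$ circuits, so it multiplies the $i$-th interior braid by $\Delta^{-2b_i}$. By \eqref{eq:framing}, the $i$-th interior braid of $L^-$ is $\Delta^{-2k(C_i)}P_i$.
\end{proof}

\subsection{The easy implication}

\begin{proposition}
\label{prop:easy}
Let a closed braid $L$ be carried by tubes. If $C$ is $1$-positive and each $P_i$ is $k(C_i)$-positive, then $L$ is $1$-positive.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:untwist}, $C^-$ has a positive diagram. Replace its strands by parallel copies, and insert a positive word for each interior braid of $L^-$ at one place in its tube. The result is a positive diagram of $L^-$.
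\end{proof}

Taking the $N(C_i)$ to be tubes around a $1$-positive representative of $C$, we obtain (b) $\Rightarrow$ (a) for every $C$ and $P$.

\section{Positivity of the companion and the patterns}
\label{sec:positivity}

\subsection{Roots of positive braids}

For $x,y\in B_n$, write $x\preccurlyeq y$ if $x^{-1}y\in B_n^+$. This partial order is invariant under left multiplication. All we need from Garside theory is that any two braids have a greatest lower bound $x\wedge y$ \cite{Ga,EM}.

\begin{lemma}[{\cite[Corollary 6.2]{Le}}]
\label{lem:root}
If $\gamma^d$ is conjugate to a positive braid for some $d\geq1$, then so is $\gamma$.
\end{lemma}
\begin{proof}
After conjugating, $1\preccurlyeq\gamma^d$. Put $x=1\wedge\gamma\wedge\cdots\wedge\gamma^{d-1}$. Then $x$ is a lower bound of $\gamma,\ldots,\gamma^d$, so $x\preccurlyeq\gamma\wedge\cdots\wedge\gamma^d=\gamma x$. This says that $x^{-1}\gamma x$ is positive.
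\end{proof}

\subsection{Deleting strands}

\begin{theorem}[Converse of Proposition \ref{prop:easy}]
\label{thm:positivity}
If a $1$-positive closed braid $L$ is carried by tubes, then $C$ is $1$-positive and each $P_i$ is $k(C_i)$-positive.
\end{theorem}
\begin{proof}
We verify condition (ii) of Lemma \ref{lem:untwist}. Let $L^-$ be the closure of $\alpha\in B_n^+$, let $C^-$ be the closure of $\gamma$, and let $N_i$ be the tubes around $C^-$. The $d$-fold cyclic cover of $W$ is again a copy of $W$. In it, $L^-$ and $C^-$ lift to the closures of $\alpha^d$ and $\gamma^d$, and blackboard framings lift to blackboard framings. By (F1), every sublink of the lift of $L^-$ is positive.

First let $d$ be the number of strands of the core of $N_i$. Each component $N'$ of the preimage of $N_i$ maps homeomorphically to $N_i$, so it has the same interior braid. Since $N'$ goes around $W$ only once, this interior braid is just the part of the lift of $L^-$ that lies in $N'$. Hence it is positive.

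Next choose $d\geq1$ so that $\alpha^d$ is pure. Every lifted tube contains a component of the lift of $L^-$; choose one in each. The chosen component goes around $W$ once. Hence so does its tube, and the component is isotopic within the tube, through closed braids, to the core. Thus the chosen components form the closure of $\gamma^d$, which is therefore positive. By Lemma \ref{lem:root}, $C^-$ is positive.
\end{proof}

\section{Moving the companion tori off the axis}
\label{sec:axis}

\subsection{Arcs and the full twist}

Let $n\geq2$ and view $B_n$ as the mapping class group of the $n$-punctured disk $D_n$. Then $\sigma_i^2$ and $\Delta^2$ are right-handed Dehn twists, the latter along a curve parallel to $\partial D_n$.

Fix a boundary line $\ell$ of the universal cover of $D_n$, and let $X$ be the union of the other boundary lines. As seen from $\ell$, both $\ell$ and $X$ are linearly ordered from left to right. If two arcs with disjoint interiors run from points $p<p'$ of $\ell$ to points $x,x'$ of $X$, then $x\leq x'$. Lifting each braid so that it fixes $\ell$ pointwise gives an order-preserving action of $B_n$ on $X$ (see \cite[Section 2]{SW}). Let $\tau$ be the deck transformation that shifts $\ell$ one period to the right.

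\begin{lemma}[cf.\ {\cite[Proposition 2.4, Corollary 2.5]{SW}}]
\label{lem:right}
If $\beta=\Delta^2\alpha$ with $\alpha\in B_n^+$, then $\beta(x)>\tau(x)$ for all $x\in X$.
\end{lemma}
\begin{proof}
Let $t_c$ be the right-handed Dehn twist along a non-contractible simple closed curve $c$. List, starting from $\ell$, the lifts $c_1,\ldots,c_r$ of $c$ that separate $\ell$ from $x$. Let $\tau_j$ be the deck transformation that shifts $c_j$ one period to the right. The twist makes an arc turn right for one period at each crossing with $c$, so
\[ t_c(x)=\tau_1\cdots\tau_r(x). \]
Each $\tau_j$ permutes the points of $X$ beyond $c_j$, preserving their order and moving each strictly to the right. Hence $t_c(x)\geq x$. In particular $\sigma_i^2(x)\geq x$, and so $\sigma_i(x)\geq x$, because $\sigma_i$ preserves the order. For the twist $\Delta^2$ we have $r=2$ and $\tau_1=\tau$. Therefore $\beta(x)\geq\Delta^2(x)=\tau\tau_2(x)>\tau(x)$.
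\end{proof}

Fix $v>0$ points of $\partial D_n$. An \emph{arc system} is a family of disjoint arcs in $D_n$, with exactly these $v$ endpoints, such that each arc has punctures on both sides. We take arc systems up to isotopy fixing $\partial D_n$. Two are \emph{adjacent} if they have representatives with disjoint interiors.

\begin{lemma}[A full twist takes more than $v$ steps]
\label{lem:steps}
Let $\beta=\Delta^2\alpha$ with $\alpha\in B_n^+$. If $\Gamma_0,\ldots,\Gamma_s$ are arc systems, consecutive ones being adjacent, and $\Gamma_s=\beta(\Gamma_0)$, then $s>v$.
\end{lemma}
\begin{proof}
Let $\cdots<p_0<p_1<\cdots$ be the lifts to $\ell$ of the $v$ points, so that $\tau(p_i)=p_{i+v}$. For an arc system $\Gamma$, let $e_i(\Gamma)$ be the other end of the lifted arc that starts at $p_i$. It lies in $X$, since no arc of $\Gamma$ is homotopic into $\partial D_n$. The sequence $e_i(\Gamma)$ is increasing in $i$. If $\Gamma'$ is adjacent to $\Gamma$, then $e_i(\Gamma')\leq e_{i+1}(\Gamma)$ for all $i$. Applying this $s$ times and using Lemma \ref{lem:right}, we get
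\[ e_v(\Gamma_0)=\tau(e_0(\Gamma_0))<\beta(e_0(\Gamma_0))=e_0(\Gamma_s)\leq e_s(\Gamma_0). \]
Hence $v<s$.
\end{proof}

\subsection{Incompressible tori}

\begin{theorem}
\label{thm:axis}
Let $L$ be a $1$-positive closed braid with axis $A$, and let $T$ be a finite union of disjoint incompressible tori in $S^3\setminus L$. Then $T$ can be isotoped in $S^3\setminus L$ to miss $A$.
\end{theorem}
\begin{proof}
Let $L$ be the closure of $\beta=\Delta^2\alpha$ with $\alpha\in B_n^+$. We may assume $n\geq2$, since the complement of the unknot contains no incompressible torus. Any two components of $L$ have positive linking number, so $S^3\setminus L$ is irreducible.

Make $T$ transverse to $A$ with $v=|T\cap A|$ minimal, and suppose $v>0$. Taking $W$ to be the exterior of a thin neighborhood of $A$, put $S=T\cap W$, so that $\chi(S)=-v$. Identify $W\setminus L$ with the mapping torus of $\beta$ on $D_n$, in such a way that $\partial S$ meets every page in the same $v$ points. Perturb $S$ so that $t|_S$ is a Morse function with distinct non-zero critical values. For a regular value $t\in[0,1]$, let $\Gamma(t)$ consist of the arcs in which $S$ meets the page at $t$; circles are ignored. Then $\beta$ carries one of $\Gamma(0),\Gamma(1)$ to the other.

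\smallskip
\emph{Step 1: each $\Gamma(t)$ is an arc system.}
Otherwise an outermost arc cuts off a disk $E$ containing no punctures and no other arcs. An innermost circle of $T\cap E$ bounds a disk in $T$ by incompressibility. By irreducibility, an isotopy removes this circle without adding points to $T\cap A$. Once all such circles are gone, pushing $T$ across $E$ and through $A$ removes two points of $T\cap A$. This contradicts minimality.

\smallskip
\emph{Step 2: more than $v$ saddles are needed.}
The class of $\Gamma(t)$ can change only at a saddle whose component $G$ in the level set reaches $\partial S$. Such a $G$ is either two arcs crossing once, or an arc with a loop attached. If there is a loop and it surrounds no puncture, the class does not change. In the remaining cases call the saddle \emph{active}, and let $s$ be the number of active saddles. At a saddle the level set changes by surgery along a band, so the new arcs can be pushed off the old ones. Thus the arc systems before and after an active saddle are adjacent, and Lemma \ref{lem:steps} gives $s>v$.

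\smallskip
\emph{Step 3: at most $v$ saddles are active.}
Let $\widehat S$ be the double of $S$ along its boundary. It has no sphere components, and $\chi(\widehat S)=-2v$. The graphs $G$ of the active saddles double to a $4$-valent graph with $2s$ vertices, whose regular neighborhood $R$ has $\chi(R)=-2s$.

No component of $\partial R$ bounds a disk in $\widehat S$. Indeed, such a component is either the double of a level arc or a copy of a level circle that surrounds punctures. In the first case it crosses some circle of $\partial S$ exactly once. In the second it has non-zero linking number with $L$. It is then non-contractible in $S$, and hence in $\widehat S$, which retracts onto $S$.

It follows that $\chi(\widehat S\setminus\Int R)\leq0$, so $-2v\leq-2s$. This contradicts Step 2.
\end{proof}

The last ingredient is the standard description of tori in a mapping torus. It rests on the following fact \cite[Corollary 3.2, Lemma 3.4]{Wa}, in which $F$ is a compact orientable surface with boundary. An incompressible annulus in $F\times[0,1]$ with both boundary circles in one end is parallel into that end, and a system of disjoint incompressible annuli joining the two ends is isotopic to a vertical one.

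\begin{lemma}
\label{lem:vertical}
In Theorem \ref{thm:axis}, we can further arrange that each component of $T$ bounds a tube.
\end{lemma}
\begin{proof}
Isotope $T$ in $W\setminus L$ to meet the page $t=0$ transversely in as few circles as possible. By the innermost disk argument, these circles are essential both in $T$ and in the punctured page. Every torus meets this page, because $\pi_1(D_n)$ is free. So the page cuts $T$ into incompressible annuli. By minimality and the fact above, they all join the two ends of $D_n\times[0,1]$, and $T$ can be made transverse to every page. The return map cyclically permutes the circles in which one torus meets a page, so these circles are not nested. The disks that they bound sweep out a tube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm (a)} $\Rightarrow$ {\rm (b)}]
Represent $L$ by a $1$-positive closed braid, and apply Lemma \ref{lem:vertical} to the companion tori of the non-trivial patterns. If $P_i$ is trivial, take $N(C_i)$ to be a thin tube around the corresponding component of $L$. Now every $\partial N(C_i)$ bounds a tube, which is either $N(C_i)$ or its exterior. In the second case $P_i$ is non-trivial, and $C_i$ is unknotted because its exterior is a solid torus. This is excluded by the hypothesis. So $L$ is carried by the tubes $N(C_i)$, and Theorem \ref{thm:positivity} gives (b).
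\end{proof}

\section{Non-trivial patterns on unknotted components}
\label{sec:unknotted}

When $C_j$ is unknotted, we write $U=S^3\setminus\Int N(C_j)$, regard $\mu_j$ as the core of this solid torus, and put $L'=L\cap U$. Note that $k(\mu_j)=1$, and that $L'$ is non-empty when $\partial U$ is incompressible.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Assume (a). The preceding proof gives (b), unless some $P_j$ is non-trivial and the exterior $U$ of $N(C_j)$ is a tube. In that case $C_j$ is unknotted and $N(C_j)$ contains $A$, so all the other $N(C_i)$ are tubes inside $U$. The braid orientation of $\mu_j$ is the one fixed in the introduction, since it links $L_j$ positively.

The closed braid $L$ is carried by $U$ together with thin tubes around the components of $L_j$. By Theorem \ref{thm:positivity}, $L_j\cup\mu_j$ is $1$-positive, and so is the pattern $L'$ in $U$. In other words, $L'$ is a $1$-positive closed braid with axis $C_j$, the pages being the meridian disks of $U$. It is carried by the tubes $N(C_i)$ with $i\neq j$, and a second application of Theorem \ref{thm:positivity} gives the rest of (c).

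Conversely, we know that (b) implies (a), so assume (c). By Proposition \ref{prop:easy}, $L'$ is a $1$-positive closed braid in $U$. Now $L$ is obtained from the fully positive braid link $L_j\cup\mu_j$ by placing the pattern $L'$ on $\mu_j$ and trivial patterns elsewhere. This description of $L$ satisfies (b), so (a) holds.
\end{proof}

Finally, we record how much of (b) holds for every satellite.

\begin{corollary}
\label{cor:survive}
Suppose that a satellite $L=C_P$ is a fully positive braid link. Then $C$ is a fully positive braid link, every $P_i$ is braided, and $P_i$ is $k(C_i)$-positive for all but at most one $i$. Moreover, $L$ has some description as a satellite that satisfies {\rm (b)}.
\end{corollary}
\begin{proof}
We may assume (c). The description with companion $L_j\cup\mu_j$ found above satisfies (b), and its companion torus $\partial U$ is essential. Next, if $C\setminus C_j$ is the closure of $\Delta_r^2\gamma$ with $\gamma\in B_r^+$, then adding the axis $C_j$ gives the closure of
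\[ (\sigma_r\cdots\sigma_1)(\sigma_1\cdots\sigma_r)\Delta_r^2\gamma=\Delta_{r+1}^2\gamma. \]
So $C$ is a fully positive braid link.

It remains to show that $P_j$ is braided. Write $L_j\cup\mu_j$ as the closure of $\Delta^2\alpha$ with $\alpha$ positive. By (F1) and (F2), the unknot $\mu_j$ is a single strand. Parametrize the strands of $\alpha$ as $x_a(t)+\sqrt{-1}\,y_a(t)$, so that the $x_a$ give a positive diagram. For any $\varepsilon>0$, the strands $e^{2\pi\sqrt{-1}\,t}(x_a+\sqrt{-1}\,\varepsilon y_a)$ represent $\Delta^2\alpha$. Subtract the strand $\mu_j$ from all of them, so that $\mu_j$ becomes the core of $W$. The argument of any other strand then has derivative
\[ 2\pi+\frac{\varepsilon(x_a\dot y_a-y_a\dot x_a)}{x_a^2+\varepsilon^2y_a^2}. \]
The fraction is positive near the zeros of $x_a$, because the crossings are positive, and it is $O(\varepsilon)$ elsewhere. Hence, for small $\varepsilon$, the link $L_j$ is a closed braid with axis $\mu_j$. Since $N(C_j)$ is the exterior of $\mu_j$, the pattern $P_j$ is braided.
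\end{proof}

\end{document}
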